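\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\qbar}{\overline{\mathbb Q}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Abelian attractors are dense only in Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

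\begin{abstract}
We prove an Andr\'e--Oort theorem for attractor Calabi--Yau threefolds whose motive is abelian: every component of the Zariski closure of a set of such points is of Shimura type. The proof is unconditional, and makes no assumption on the number of moduli, the boundary of the family, or its general member. Under the Hodge and period conjectures, it follows that the attractors with algebraic moduli and algebraic period ratios are Zariski dense exactly when the moduli space is of Shimura type.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Statement of results}
A Calabi--Yau threefold $X$ is an \emph{attractor} if $H^{3,0}\oplus H^{0,3}$ contains a nonzero rational class. Moore conjectured that an attractor is defined over $\qbar$, and that the ratios of the periods of its holomorphic $3$-form are algebraic \cite[Conjectures 8.2.1, 8.2.2]{Moo98}. We call an attractor \emph{strong} if it has both properties. Lam and Tripathy proposed that algebraicity is in fact a feature of Shimura varieties:

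\begin{conj}[\cite{LT20}]\label{conj:LT}
A Calabi--Yau moduli space has a Zariski dense set of attractors defined over $\qbar$ precisely when it is a Shimura variety.
\end{conj}

Their evidence comes from families in which every member has the cohomology of an abelian motive. In this paper the family is arbitrary, and that condition is placed only on the attractors.

\begin{defn}
An attractor $X$ is \emph{abelian} if the motive $h^3(X)$, in the sense of Andr\'e \cite{And96}, lies in the tannakian category generated by abelian varieties.
\end{defn}

The condition on the motive holds for every threefold dominated by a product of curves, for Fermat hypersurfaces and their quotients, and for Borcea--Voisin threefolds.

Fix a smooth projective family $X\to S$ of Calabi--Yau threefolds over a number field $k\subset\CC$. We assume that $S$ is smooth and quasi-projective and that the Kodaira--Spencer map is everywhere injective. If this map is bijective and $S_\CC$ is irreducible, we call $S$ a \emph{moduli space}.

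\begin{defn}\label{defn:shimura}
Let $Z\subset S_\CC$ be an irreducible subvariety. On its smooth locus, let $T$ be the smallest rational subvariation of $H^3$ containing $H^{3,0}$. Let $\mathbf M$ be the generic Mumford--Tate group of $T$, and $\mc D$ its connected Mumford--Tate domain. We say that $Z$ is \emph{of Shimura type} if $\operatorname{Lie}\mathbf M$ has only the Hodge types $(-1,1),(0,0),(1,-1)$, and $\dim Z=\dim\mc D$.
\end{defn}

In other words, the period map of $T$ is a generically finite, dominant map to a connected Shimura variety. For a moduli space $Z=S$, the variation $T$ is all of $H^3$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $\Sigma\subset S(\CC)$ be a set of abelian attractors. Then every irreducible component of the Zariski closure of $\Sigma$ is of Shimura type.
\end{thm}

\begin{cor}\label{cor:dense}
A moduli space with a Zariski dense set of abelian attractors is of Shimura type. In particular, abelian attractors are not Zariski dense among quintic threefolds, nor among the resolved double covers of $\mathbb P^3$ branched along eight planes. A one-parameter family that is not of Shimura type contains only finitely many.
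\end{cor}

The double covers are the test case singled out in \cite{LT20}. Theorem \ref{thm:main} rests on an arithmetic statement which holds in every family, of Shimura type or not.

\begin{thm}\label{thm:orbits}
Let $s\in S(\CC)$ be an abelian attractor.
\begin{enumerate}
\item The point $s$ is algebraic. The space $H^{3,0}\oplus H^{0,3}$ contains a lattice of rank two, with complex multiplication by an imaginary quadratic order. In particular $s$ is strong.
\item Let $d$ be the discriminant of this order, $\Delta$ the symplectic covolume of the lattice, and $h(s)$ the logarithmic Weil height of $s$. Then
\[
\max(|d|,\ \Delta,\ h(s))\le c_1[k(s):k]^{c_2},
\]
where $c_1,c_2$ are independent of $s$.
\end{enumerate}
Hence there are only finitely many abelian attractors of bounded degree.
\end{thm}

Conversely, two standard conjectures imply that strong attractors are abelian. This gives the one conditional statement of the paper.

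\begin{cor}\label{cor:strong}
Assume the Hodge conjecture and Grothendieck's period conjecture. Then strong attractors are Zariski dense in a moduli space if and only if it is of Shimura type.
\end{cor}

We do not prove Conjecture \ref{conj:LT} in full. We treat only threefolds, and we have no height bound for attractors without complex multiplication, such as the one studied in \cite{COES20, Dum26}.

\subsection{History of the problem and related works}
Moore \cite{Moo98} found complex multiplication at the attractor points of $K3\times E$ and of abelian threefolds. Lam \cite{Lam20} extended this to Calabi--Yau variations over certain Shimura varieties; our Lemma \ref{lem:moment} is a pointwise form of his result. Lam and Tripathy \cite{LT20} showed that, under the Zilber--Pink conjecture, algebraic attractors are not dense in the non-arithmetic Dolgachev families.

A proof of the Zilber--Pink conjecture for mixed Shimura varieties has now been released \cite{Ope26a}, and one was also announced by Alp\"oge; see \cite{DiO26}. We do not use it, and it does not reach our setting: the period domains of the quintic and of the double covers above are not Hermitian.

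The relevant conjecture here is the Zilber--Pink conjecture for general variations of Hodge structure, whose positive-dimensional part is treated in \cite{BKU24, BU25}. Theorem \ref{thm:main} is a case of its zero-dimensional part. The points involved need not be CM points of $H^3$, since only a summand of rank two is required to have complex multiplication. In this respect the closest analogue is the $E\times\mathrm{CM}$ problem for curves in $\mc A_2$ \cite{DaO21, Ope26b}.

We follow the Pila--Zannier strategy. The idea of playing a logarithmic height bound against the Masser--W\"ustholz estimates is familiar from \cite{Orr15, Tsi18}. Our heights are those of Kato \cite{Kat14} and Koshikawa \cite{Kos15}, and their comparison with Weil heights is modelled on \cite{PST21}. The new step is Section \ref{sec:reduction}, which bounds the congruences between the attractor plane and its complement.

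\subsection{Outline of proof of Theorem \ref{thm:main}}
At an abelian attractor we have $H^3=W\oplus W^\perp$. The plane $W$ comes from the cube of a CM elliptic curve, and $W^\perp$ comes from an abelian variety $A$. The integral lattice glues them along a group of exponent $\Delta$.

The Hodge line $H^{3,0}$ measures the height of $s$, and it lies in $W$. This gives $h(s)\ll|d|^{1/2}+\log\Delta$, and then the same bound for the height of $A$. The gluing exhibits $W/\Delta W$ as a Galois quotient of $H^1(A)(-1)$. The factors of $A$ without complex multiplication have no large quotient with commutative Galois action. The CM factors have Hodge weights $1,2$, whereas $W$ has weights $0,3$, so they admit no large congruence with $W$ either. This bounds $\Delta$ by a power of the degree of $s$.

Thus abelian attractors have large Galois orbits. Point counting and the Ax--Schanuel theorem then show that they can be dense only if the period domain is Hermitian, where the Andr\'e--Oort theorem applies.

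\subsection{Outline of the rest of the paper}
Section \ref{sec:attractor} describes the motive of an abelian attractor. Section \ref{sec:heights} compares heights in families. Section \ref{sec:reduction} completes the proof of Theorem \ref{thm:orbits}, and Section \ref{sec:unlikely} deduces the remaining statements.

\subsection{Notations and conventions}
A Calabi--Yau threefold is smooth and projective, with trivial canonical bundle and $b_1=0$. Integral cohomology is taken modulo torsion, so the intersection form $\langle\ ,\ \rangle$ on $H^3$ is unimodular. We write $\omega$ for a generator of $H^{3,0}$. By local Torelli, the multivalued map
\[
\pi\colon s\mapsto[\omega(s)]\in\mathbb P(H^3(X_s,\CC))
\]
is an immersion, and its derivative takes values in $F^2/F^3$. For a Lie algebra $\mf g$ with a Hodge structure of weight zero, $\mf g^j$ is the part of type $(j,-j)$.

Weil heights $h$ and stable Faltings heights $h_F$ are replaced by their maximum with $1$. We write $x\ll y$ if $x\le c_1y$, and $x\preccurlyeq y$ if $x\le c_1y^{c_2}$, with constants independent of the point under consideration.

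We use the following facts from \cite{And96}. Hodge classes on abelian motives are motivated. Motivated classes are carried to motivated classes by $\Aut(\CC)$, compatibly with their de Rham and \'etale realizations. Over a finitely generated field, the Galois group acts on them through a finite quotient.

\section{The Attractor Conjecture for abelian motives}\label{sec:attractor}

\subsection{Abelian attractors are algebraic}
Put $V=H^3(X_s,\Q)$, and let $\mf h\subset\mf{sp}(V)$ be the Lie algebra of its Hodge group. If the motive is abelian, then $\mf h^j=0$ for $|j|\ge2$, since this holds for abelian varieties.

\begin{lem}\label{lem:moment}
Suppose that $X_s$ is an attractor and that $\mf h^j=0$ for $|j|\ge2$. Then $H^{3,0}\oplus H^{0,3}=W_\CC$ for a rational plane $W$, and $W$ has complex multiplication by an imaginary quadratic field.
\end{lem}

\begin{proof}
Let $\gamma=\omega+\bar\omega$ be a nonzero rational class. The trace form on $\mf h$ is nondegenerate, so there is a rational $m\in\mf h$ with
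\[
\tr(mx)=\langle\gamma,x\gamma\rangle\qquad(x\in\mf h).
\]
The right side vanishes on $\mf h^{\pm1}$. Hence $m\in\mf h^0$, that is, $m$ is a Hodge endomorphism. The right side is nonzero on the element acting on $H^{p,q}$ by $p-q$, so $m\ne0$. Since $m$ is skew for the Hodge metric,
\[
\langle\gamma,m\gamma\rangle=\tr(m^2)<0.
\]
Thus $\gamma$ and $m\gamma$ are independent rational vectors in $H^{3,0}\oplus H^{0,3}$. On their span $W$, the nonzero skew endomorphism $m$ generates an imaginary quadratic field.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orbits}(1)]
It remains to see that $s$ is algebraic. The orthogonal projector $e$ onto $W$ is motivated. Therefore, for each $\sigma\in\Aut(\CC/k)$, the point $\sigma s$ is again an abelian attractor, with projector $e^\sigma$.

Since $W_\CC\cap F^2=F^3$, the immersion $\pi$ meets $\mathbb P(W_\CC)$ in an isolated point at $s$. There are countably many rational planes, so there are countably many abelian attractors. A point with countably many conjugates is algebraic.
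\end{proof}

\begin{notation}
Until the end of Section \ref{sec:reduction}, an abelian attractor $s$ comes with the following data. We put $K=k(s)$ and $D=[K:k]$. The order $O=\End(W_\Z)$ of Hodge endomorphisms has discriminant $d$ and fraction field $E$. We embed $E$ in $\CC$ by its action on $H^{3,0}$. The form on $W_\Z$ is $\Delta$ times a unimodular form. Both $d$ and $\Delta$ are unchanged by conjugation, as they can be read in \'etale cohomology.
\end{notation}

By unimodularity, $eV_\Z=\Delta^{-1}W_\Z$, and $N=(1-e)V_\Z$ is the lattice dual to $W^\perp_\Z$. Both surject onto $V_\Z/(W_\Z\oplus W_\Z^\perp)$, and so we obtain a Galois-equivariant surjection
\begin{equation}\label{eq:glue}
q\colon N\otimes\widehat\Z\longrightarrow W_\Z/\Delta W_\Z.
\end{equation}

\subsection{The associated abelian varieties}

\begin{lem}\label{lem:A}
There are an abelian variety $A$ over $K$ and a motivated, Galois-equivariant isomorphism $\iota\colon H^1(A,\Z)(-1)\to N$.
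\end{lem}

\begin{proof}
The Hodge structure $N(1)$ is polarizable of type $(1,0)+(0,1)$. So $A$ and $\iota$ exist over $\CC$, and $\iota$ is motivated. For $\sigma\in\Aut(\CC/K)$ we have $e^\sigma=e$, since this orthogonal projector is determined by the Hodge types of its image. Hence $\iota^\sigma$ identifies $H^1(A^\sigma,\Z)(-1)$ with $N$; integrality is checked in \'etale cohomology.

Comparing $\iota$ with $\iota^\sigma$ gives isomorphisms $A^\sigma\to A$ satisfying the cocycle condition. This descent datum is continuous, because $(A,\iota)$ is defined over a finitely generated field. It is therefore effective, by Weil's criterion \cite[Theorem 1.1]{Mil99}.
\end{proof}

Let $C$ be the elliptic curve with $H^1(C,\Z)=O$, where $O$ acts on $H^{1,0}$ through $E\subset\CC$. Choose a shortest nonzero $w\in W_\Z$ for the Hodge metric, so that $\|w\|^2\le2\Delta$. Define
\[
u\colon H^1(C,\Z)^{\otimes3}\to V_\Z,\qquad a\otimes b\otimes c\mapsto abc\cdot w.
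\]
This is a morphism of Hodge structures, and hence is motivated. Its adjoint $u^\dagger$ is also integral and motivated.

We have $uu^\dagger=\pm\nu e$ for a positive rational $\nu$. The $(1,0)$-component of $1\in O$ has squared norm $|d|^{-1/2}$, and $u$ sends its cube to $w^{3,0}$. Consequently
\begin{equation}\label{eq:nu}
\nu\le\Delta|d|^{3/2}.
\end{equation}

\begin{lem}\label{lem:d}
We have $|d|\preccurlyeq D$.
\end{lem}

\begin{proof}
Write $W_\Z=\mf b\cdot\operatorname{im}(u)$, with $\mf b$ an invertible fractional ideal of $O$. Conjugating by $\sigma\in\Aut(\CC/kE)$ shows that the attractor lattice of $\sigma s$ has class
\[
[\mf b]\,[H^1(C^\sigma,\Z)]^3\in\Pic(O).
\]
By the theory of complex multiplication, $[H^1(C^\sigma,\Z)]$ runs over a subgroup of index at most $[k:\Q]$. So $D\gg|\Pic(O)|/|\Pic(O)[3]|$.

The numerator is $\gg_\epsilon|d|^{1/2-\epsilon}$ by Siegel's theorem. For maximal orders, the denominator is $\ll_\epsilon|d|^{1/3+\epsilon}$ by \cite{EV07}. For an order of conductor $f$, the kernel of $\Pic(O)\to\Pic(O_E)$ is a quotient of $(O_E/f)^\times$. It therefore needs boundedly many generators for each prime dividing $f$, and contributes a factor $\ll_\epsilon f^\epsilon$. We conclude that $D\gg|d|^{1/7}$.
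\end{proof}

\section{Heights in families}\label{sec:heights}

\subsection{Norms on de Rham cohomology}
Write $\mc O=\mc O_{\CC_p}$, and let $\theta\colon A_{\inf}\to\mc O$ be Fontaine's map. Let $L$ be a lattice in a de Rham $p$-adic Galois representation. Fargues' equivalence \cite[Theorem 4.28]{BMS18} attaches a finite free Breuil--Kisin--Fargues module $M(L)$ to the pair $(L,D_\dR(L)\otimes B_\dR^+)$. As in \cite[\S8]{CK19}, put
\[
\Lambda(L)=M(L)\otimes_\theta\mc O\ \subset\ D_\dR(L)\otimes\CC_p.
\]
This lattice is functorial in $L$, and is compatible with tensor products and Tate twists.

Now let $Y$ be smooth and projective over $\qbar$, with a polarization on $H^m$. We give $H^m_\dR(Y)$ the Hodge norm at archimedean places. At places above $p$ we take the norm with unit ball $\Lambda(H^m(Y,\Z_p))$. For a subspace $U$, let $\deg U$ be the normalized Arakelov degree of $\det U$. The proof below shows that at almost all places these norms come from a model, so that $\deg U$ is defined.

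The de Rham comparison isomorphism respects cycle classes, products and Poincar\'e duality \cite[\S3]{BS25}, and hence respects motivated correspondences. So a motivated map which is integral on Betti cohomology has norm at most $1$ at every finite place. If such a map $\phi$ is injective on $U$, and has norm at most $c$ on $\det U$ at all archimedean places, then
\begin{equation}\label{eq:slope}
\deg U\le\deg\phi(U)+\log c.
\end{equation}

\subsection{Comparison with Weil heights}

\begin{prop}\label{prop:height}
Let $Y\to S_0$ be a smooth projective family with connected fibres over a smooth quasi-projective $\qbar$-variety, with a polarization on $H^m$. Let $t\in S_0(\qbar)$.
\begin{enumerate}
\item Every subspace $U\subset H^m_\dR(Y_t)$ satisfies $\deg U\ll h(t)$.
\item If the period map of $F^m$ is an immersion, then $h(t)\ll\max(1,\deg F^m_t)$.
\end{enumerate}
\end{prop}

We first give a lemma which controls torsion. The length of $\mc O/x$ is the valuation $v(x)$.

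\begin{lem}\label{lem:complex}
Let $R$ be a domain and $\theta\colon R\to\mc O$ a homomorphism. Let $P$ be a complex of finite free $R$-modules whose differentials keep their ranks under $\theta$. Suppose that the torsion of each $H^i(P\otimes\mc O)$ has length at most $\ell$.

Then there are $a\in R$ with $v(\theta a)\le2\ell$, and $\rho\in\End(P^m)$, with the following property. Both before and after applying $\theta$, the map $\rho$ takes values in the cocycles, kills the coboundaries, and induces multiplication by $a$ on $H^m$.
\end{lem}

\begin{proof}
Among the minors of $d^i$ of size $\operatorname{rank}d^i$, choose $a_i$ with $v(\theta a_i)$ least. This valuation is the length of the torsion of $H^{i+1}(P\otimes\mc O)$. The adjugate of the minor gives a map $r^i\colon P^{i+1}\to P^i$ with $d^ir^id^i=a_id^i$. Take $a=a_{m-1}a_m$ and
\[
\rho=(a_{m-1}-d^{m-1}r^{m-1})(a_m-r^md^m).\qedhere
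\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:height}]
By noetherian induction, it suffices to treat the points of a dense open subset of an irreducible $S_0$.

\emph{Step 1: a model.} Extend the family to a morphism of integral projective schemes over a ring of integers. By \cite[Theorem 4.3.1]{Tem17}, after altering source and target, we get a log smooth morphism
\[
f\colon(\mc Y,f^{-1}\partial)\to(\mc S,\partial),
\]
with $\mc S$ regular and $\partial$ a strict normal crossings divisor.

Locally on $\mc S$, the morphism $f$ becomes integral and saturated after a log blow-up and a Kummer cover \cite{KaF22, Tsu19}, \cite[Appendix A]{IKN05}. These properties survive further base change. We pull back to a regular alteration of $\mc S$ dominating finitely many such local covers \cite{dJ96}, enlarging $\partial$ as needed. We may then assume that $f$ is flat and saturated. We may also assume that, over $S'=\mc S_\Q\setminus\partial$, its fibres $Y'_t$ are smooth and map onto the corresponding $Y_t$ with a fixed degree $\delta$.

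The complex $P=Rf_*\Omega^\bullet_{\log}$ is perfect and commutes with base change. On $\mc S_\Q$ its cohomology sheaves are locally free. They are the canonical extensions of the Gauss--Manin bundles, which have unipotent local monodromy \cite[\S\S6--7]{IKN05}.

Represent $P$ by free complexes on a finite open cover. The differentials have constant rank in characteristic zero, so the ideals of minors of that size all contain a fixed integer $n_0>0$. Hence for $t\in\mc S(\mc O)$ the torsion of each $H^i(t^*P)$ has length at most $v(n_0)$.

Put $L_t=H^m(t^*P)/\text{torsion}$. By Lemma \ref{lem:complex}, the image of $t^*H^m(P)$ in $L_t$ contains $n_0^2L_t$. So, up to the factor $|n_0|_p^{-2}$, the lattice $L_t$ defines the same norm as the coherent model $H^m(P)$.

\emph{Step 2: finite places.} Let $t\in S'(\qbar)$ and fix a place above $p$. Pulling back $f$ gives a proper log smooth model of $Y'_t$ over a discrete valuation ring. After a finite extension, a log blow-up makes it semistable \cite[Theorem 1.8]{Sai04}. This does not change its log de Rham cohomology \cite[Theorem 11.3]{Kat94}.

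The $A_{\inf}$-cohomology of the semistable model is a perfect complex $Q$ with the following properties \cite[\S\S6--8]{CK19}:
\begin{itemize}
\item $Q\otimes_\theta\mc O\simeq t^*P$;
\item every $H^i(Q)[1/p]$ is free;
\item the double dual of $H^m(Q)$ is $M=M(H^m(Y_t',\Z_p))$, compatibly with the de Rham comparison.
\end{itemize}

Represent $Q$ by a free complex and apply Lemma \ref{lem:complex}. The map $\rho$ gives maps $Q^m\to H^m(Q)\to M$. It also gives a map $H^m(Q)\to Q^m$ with values in the cocycles, and this extends to $M$ by double duality. After applying $\theta$, these two maps show that $\Lambda_t=M\otimes_\theta\mc O$ satisfies
\[
n_0^2L_t\subset\Lambda_t,\qquad n_0^2\Lambda_t\subset L_t.
\]
Pullback and pushforward between $Y_t$ and $Y'_t$ are integral, with composite $\delta$. Therefore our norm on $H^m_\dR(Y_t)$ agrees with a fixed model norm on the canonical extension $\overline H$, up to the factor $|\delta n_0^4|_p^{-1}$.

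\emph{Step 3: archimedean places.} The ratio of the Hodge norm to a smooth norm on $\overline H$, and its inverse, are bounded by a power of the logarithm of the inverse distance to $\partial$ \cite{CKS86}. On a dense open subset, an ample height on $\mc S_\Q$ is $\ll h(t)$, since $h$ comes from a big line bundle. By concavity of the logarithm, replacing our norms by model norms thus changes $\deg U$ by $O(\log(1+h(t)))$.

An ample twist of $\overline H^\vee$ is globally generated, which gives (1). In (2), the Hodge metric on $\det\overline F^m$ has semipositive and generically positive curvature, so this bundle is big \cite[\S5]{Kol85}. On a dense open subset its height is then at least $c\,h(t)-O(1)$ for some $c>0$. This absorbs the logarithmic error and proves (2).
\end{proof}

\section{Reduction to abelian varieties}\label{sec:reduction}

\subsection{The height of an abelian attractor}

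\begin{prop}\label{prop:log}
Both $h(s)$ and $h_F(A)$ are $\ll|d|^{1/2}+\log\Delta$.
\end{prop}

\begin{proof}
The map $u^\dagger$ carries $F^3_s$ onto $(F^1H^1(C))^{\otimes3}$. The identity $uu^\dagger=\pm\nu e$ is preserved by conjugation, so this map has norm $\nu^{1/2}$ at every archimedean place. By \eqref{eq:slope},
\[
\deg F_s^3\le3\deg F^1H^1(C)+\tfrac12\log\nu.
\]
The algebraic integer $j(C)$ has all conjugates $\ll e^{\pi\sqrt{|d|}}$. So Proposition \ref{prop:height}(1), applied to the Legendre family, gives $\deg F^1H^1(C)\ll|d|^{1/2}$. The bound for $h(s)$ follows from \eqref{eq:nu} and Proposition \ref{prop:height}(2).

By Zarhin's trick, $B=(A\times A^\vee)^4$ has a principal polarization. The map $\Delta\iota$, and the identification $H^1(A^\vee,\Z)(-1)=W_\Z^\perp$ dual to $\iota$, give an integral motivated injection
\[
H^1(B,\Z)(-1)\to V_\Z^{8}.
\]
At every archimedean place, its squared norm on $\det F^1H^1(B)$ is the absolute Pfaffian of the form pulled back from $V_\Z^8$. This is a fixed power of $\Delta$. The image of $F^1H^1(B)$ is $(F^2\cap W^\perp)^8$. Hence \eqref{eq:slope} and Proposition \ref{prop:height}(1) give
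\[
\deg F^1H^1(B)\ll h(s)+\log\Delta.
\]
Now apply Proposition \ref{prop:height}(2) to the universal principally polarized abelian variety with level three structure. It gives the same bound for the Weil height of the moduli point of $B$. By \cite{Fal83} it also holds for $h_F(B)$, and so for $h_F(A)$, since the Faltings height is additive and bounded below.
\end{proof}

\subsection{Bounding the congruence}
We use the estimates of Masser and W\"ustholz, with polynomial dependence on the degree of the field.

\begin{thm}[\cite{MW94, MW95, GR14}]\label{thm:MW}
Let $B$ be an abelian variety of bounded dimension over a number field $K'$. There is $\kappa\preccurlyeq[K':\Q]\,h_F(B)$ such that:
\begin{enumerate}
\item any abelian variety $K'$-isogenous to $B$ admits $K'$-isogenies to and from $B$ of degree at most $\kappa$;
\item the discriminant of $\End_{K'}(B)$ is at most $\kappa$ in absolute value.
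\end{enumerate}
\end{thm}

\begin{prop}\label{prop:Delta}
We have $\Delta\preccurlyeq D\,h_F(A)$.
\end{prop}

Put $\eta=D\,h_F(A)$. Choose $K'\supset K$ over which $C$, the map $u$, and all endomorphisms of $A\times C$ are defined. It can be taken of bounded degree over the compositum of $K$ with the ring class field of $O$. So $[K':\Q]\preccurlyeq D$ by Lemma \ref{lem:d}. The absolute Galois group $G$ of $K'$ acts on $H^1(C,\widehat\Z)$ by a character $\psi\colon G\to\widehat O^\times$, and on $W_\Z\otimes\widehat\Z$ by $\psi^3$.

The variety $A$ is $K'$-isogenous to a product of absolutely simple abelian varieties whose endomorphism rings are maximal orders. By Theorem \ref{thm:MW}, the isogeny can be taken of degree $\preccurlyeq\eta$. Each factor $B$ then has $h_F(B)\preccurlyeq\eta$, and the lattices $N_B=H^1(B,\Z)(-1)$ span a sublattice of $N$ of index $\preccurlyeq\eta$. The target of \eqref{eq:glue} has exponent $\Delta$. Proposition \ref{prop:Delta} therefore follows from the next two lemmas.

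\begin{lem}\label{lem:nonCM}
If $B$ does not have complex multiplication, then the exponent of $q(N_B)$ is $\preccurlyeq\eta$.
\end{lem}

\begin{proof}
We begin with the sublattice argument of Tate and Zarhin. Let $\mc C\subset\End_\Z(N_B)$ be the commutant of $\End(B)$. Let $\mc R\subset\End_\Z(N_B)$ consist of the elements whose reduction modulo $\Delta$ lies in the algebra generated by $G$.

Identify $\End_\Z(N_B)$ with $N_B^r$, where $r=2\dim B$. Then $\mc R$ is a $G$-stable sublattice of finite index, and so corresponds to an abelian variety $K'$-isogenous to $B^r$. By Theorem \ref{thm:MW}, there is $\phi\in\End(B^r)$ such that $\phi(N_B^r)$ has finite index $b\preccurlyeq\eta$ in $\mc R$. The lattice $\phi(N_B^r)$ is stable under $\mc C$ and contains $b\cdot\mathrm{id}$. Hence $b\,\mc C\subset\mc R$.

The group $G$ acts on the target of $q$ through the commutative ring $O/\Delta O$. It follows that $q$ kills $b^2JN_B$, where $J=[\mc C,\mc C]\,\mc C$ is the commutator ideal of $\mc C$.

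As $B$ is simple and not CM, $\mc C_\Q$ is a noncommutative simple algebra. As $\End(B)$ is a maximal order, so is $\mc C$. Thus each simple factor of $\mc C\otimes\Z_p$ is of one of two kinds.
\begin{itemize}
\item It is a ring of matrices of size at least two. Then its commutator ideal contains $1$.
\item It is the maximal order of a noncommutative local division algebra. Then its commutator ideal is the maximal ideal, and contains $p$. In this case $\End(B)_\Q$ is ramified above $p$.
\end{itemize}
So $J$ contains the discriminant of $\End(B)$, which is $\preccurlyeq\eta$.
\end{proof}

\begin{lem}\label{lem:CM}
If $B$ has complex multiplication, then the exponent of $q(N_B)$ is $\preccurlyeq\eta$.
\end{lem}

\begin{proof}
We look for an element of $G$ whose eigenvalues on $N_B$ and on $W$ are distinct algebraic numbers of small height.

Let $F=\End(B)_\Q$ and let $L$ be the Galois closure of $EF$. It has bounded degree, and we may assume that $L\subset K'$. The discriminants of $E$ and $F$ are $\preccurlyeq\eta$. So $L$ has an integral generator $\xi$ all of whose conjugates are $\preccurlyeq\eta$ in absolute value. Let $r_B$ and $r_C$ be the reflex norms from $L$ to $F$ and to $E$. Each of their conjugates is a product over a CM type of $L$.

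Let $\mc U\subset\widehat O_L^\times$ be the group of units whose id\`ele class is a norm from $K'$. Its index is at most $[K':L]$. Let $t\in\mc U$. By the main theorem of complex multiplication \cite[\S7]{ST68}, some $g\in G$ acts on $H^1(B\times C,\widehat\Z)$ by
\[
\epsilon\cdot(r_B(t),r_C(t)),\qquad\epsilon\in F^\times\times E^\times,
\]
and on $\widehat\Z(-1)$ by $\Nm(t)$. Here $\epsilon$ is a unit, and the Weil pairing gives $\epsilon\bar\epsilon=1$. So $\epsilon$ is a root of unity, and $\epsilon^{n}=1$ for a bounded $n$ independent of $t$. Thus $g^n$ acts
\begin{equation}\label{eq:action}
\text{on $N_B\otimes\widehat\Z$ by }r_B(t^n)\Nm(t^n),\qquad\text{on $W_\Z\otimes\widehat\Z$ by }r_C(t^n)^3.
\end{equation}

Fix a positive integer $a\preccurlyeq\eta$, and put $x_j=1+a(\xi+j)$ for $j\ge1$. Define $t_j\in\widehat O_L^\times$ to be $x_j$ at the rational primes not dividing $\Nm(x_j)$, and $1$ at the others. For $z=(x_i/x_j)^n$, let $P_1,P_2\in\Q[T]$ be the characteristic polynomials of
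\[
r_B(z)\Nm(z)\in F,\qquad r_C(z)^3\in E.
\]

The roots of both have the form $\prod_\sigma\sigma(z)^{m_\sigma}$, over the embeddings $\sigma$ of $L$. The exponents lie in $\{1,2\}$ for $P_1$, and in $\{0,3\}$ for $P_2$. A common root therefore gives an equation $\Phi(i)=\Phi(j)$, where $\Phi$ is one of boundedly many functions
\[
\Phi(T)=\prod_\sigma\bigl(1+a(\sigma\xi+T)\bigr)^{nl_\sigma},\qquad l_\sigma\in\{\pm1,\pm2\}.
\]
These have bounded degree, and are nonconstant because the $\sigma\xi$ are distinct. So for each $j$, only boundedly many $i$ give a common root.

By the pigeonhole principle, there are $i,j\ll[K':L]$ with $t_i/t_j\in\mc U$ and with $P_1,P_2$ coprime. The numerator of their resultant is nonzero and $\preccurlyeq\eta$. Apply \eqref{eq:action} with $t=t_i/t_j$. If $p\nmid\Nm(x_ix_j)$, then $P_1$ and $P_2$ are $p$-integral, and both $P_1(g^n)$ and $P_2(g^n)$ kill the $p$-part of $q(N_B)$. Hence so does the resultant.

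Run this argument first with $a=1$. It bounds the part of the exponent prime to the resulting integer $a_1=|\Nm(x_ix_j)|\preccurlyeq\eta$. Then run it with $a=a_1$. Now every $\Nm(x_j)$ is congruent to $1$ modulo $a_1$, so the remaining part is bounded as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orbits}(2)]
Lemma \ref{lem:d} and Propositions \ref{prop:log} and \ref{prop:Delta} give
\[
\Delta\preccurlyeq D(1+\log\Delta).
\]
Hence $\Delta\preccurlyeq D$, and then $h(s)\preccurlyeq D$ by Proposition \ref{prop:log}. The finiteness statement follows from Northcott's theorem.
\end{proof}

\section{Unlikely intersection}\label{sec:unlikely}

\subsection{The generic Mumford--Tate group}
Let $Z$ be a component of the closure of $\Sigma$. If $Z$ is a point, then $T=W$ is CM and $Z$ is of Shimura type. So assume that $\dim Z>0$. By Theorem \ref{thm:orbits}, $Z$ is defined over $\qbar$. We freely enlarge $k$, and replace $Z$ by a finite \'etale cover of a smooth dense open subset. In particular we assume that the monodromy group is neat and has connected Zariski closure.

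Let $T,\mathbf M,\mc D$ be as in Definition \ref{defn:shimura}, and let $\mf m$ be the derived Lie algebra of $\mathbf M_\CC$. The compact dual $\check{\mc D}$ maps onto the orbit $\mc P$ of $[\omega]$ in $\mathbb P(T_\CC)$.

Let $U\subset T_\CC$ be the $\mf m$-module generated by $\omega$. It is irreducible, since its summands are graded by Hodge type and $h^{3,0}=1$. The rational representation $T$ is irreducible, and an attractor supplies a nonzero rational vector in $U+\overline U$. Therefore $T_\CC=U+\overline U$. As $\overline U\simeq U^\vee$, the algebra $\mf m$ acts faithfully on $U$.

\begin{lem}\label{lem:hermitian}
If $\mf m^{-2}=\mf m^{-3}=0$, then $Z$ is of Shimura type.
\end{lem}

\begin{proof}
In this case the period map is an algebraic map from $Z$ to a connected Shimura variety uniformized by $\mc D$. The algebra $\mf m^{-1}$ is commutative and generates $U$ from $\omega$. So an element of $\mf m^{-1}$ which kills $\omega$ is zero.

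At an abelian attractor $s$, the Mumford--Tate group of $T_s$ preserves the line $\CC\omega$. The part of type $(-1,1)$ of its Lie algebra therefore kills $\omega$, and vanishes. So this group is a torus, and $s$ maps to a special point.

By the Andr\'e--Oort theorem \cite{PST21}, an irreducible subvariety of a Shimura variety with dense special points is special. The closure of the image of $Z$ is also Hodge generic, so it is everything. The period map is an immersion, and thus $\dim Z=\dim\mc D$.
\end{proof}

\begin{lem}\label{lem:simple}
If $\mf m^{-2}\oplus\mf m^{-3}\ne0$, then $\dim Z<\dim\mc P$ and $\mf m$ is simple.
\end{lem}

\begin{proof}
An element of $\mf{sp}(T)$ of degree $-2$ or $-3$ is determined by its value on $\omega$. So, by Griffiths transversality,
\[
\dim Z\le\dim\mf m^{-1}\omega<\dim\mc P.
\]

Write $U=\bigotimes U_i$ according to the simple factors of $\mf m$. Each $U_i$ is graded, with a one-dimensional top piece. Let $w_i\ge1$ be the difference between its extreme degrees. Then $\sum w_i\le3$. We may assume that the first factor contains a nonzero element of degree at most $-2$, so that $w_1\ge2$.

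If there is a second factor, then $(w_1,w_2)=(2,1)$. In that case $U$ contains $\bar\omega$, so $U=T_\CC$ is symplectic and its bottom piece is a line. Hence $U_2$ is the standard representation of $\mf{sl}_2$, and $U_1$ is orthogonal with graded dimensions $(1,*,1)$. But then $\mf{so}(U_1)=\bigwedge^2U_1$ has no element of degree $-2$, a contradiction.
\end{proof}

\subsection{Counting attractors}
It remains to exclude the case of Lemma \ref{lem:simple}, which we now assume. The algebraic monodromy group is a nontrivial normal subgroup of $\mathbf M^{\mathrm{der}}$ \cite{And92}, and so equals it. For an irreducible $Y\subset Z$, let $\check{\mc D}_Y\subset\check{\mc D}$ be the orbit of a period point of $Y$ under the connected algebraic monodromy group of $Y$. Let $\mc P_Y$ be its image in $\mc P$. We use three results.

\begin{enumerate}
\item[(a)] \emph{Ax--Schanuel} \cite{BT19}. Let $Y$ be smooth, and let $\mc V\subset\check{\mc D}_Y$ be an algebraic subvariety of codimension $c$. If a local analytic component of the preimage of $\mc V$ under the period map is Zariski dense in $Y$, then its dimension is at most $\dim Y-c$.
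\item[(b)] \emph{Geometric Zilber--Pink} \cite[\S6]{BKU24}, \cite[Theorem 7.1]{BU25}. Since $\mf m$ is simple, the positive-dimensional $Y$ with
\[
\dim\check{\mc D}_Y-\dim Y<\dim\check{\mc D}-\dim Z
\]
all lie in a proper closed subset $Z_0\subset Z$. (The cited results concern weakly special $Y$; the inequality passes to the weakly special closure.)
\item[(c)] \emph{Counting} \cite{Pil09}. Suppose that a set definable in $\R_{\mathrm{an},\exp}$ contains no semialgebraic arc. Then it has $O_\epsilon(H^\epsilon)$ points whose coordinates have degree at most two and multiplicative height at most $H$.
\end{enumerate}

Cover $Z(\CC)$ by finitely many sectors of punctured polydiscs in a normal crossings compactification, and choose a flat integral basis on each. On these sectors $\pi$ is definable in $\R_{\mathrm{an},\exp}$ \cite{BKT20}. Let $\mc F$ be their disjoint union, with the points over $Z_0$ removed. The fibres of $\pi|_{\mc F}$ are discrete and definable, so their cardinalities are bounded.

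\begin{lem}\label{lem:noarc}
The set $\pi(\mc F)$ contains no semialgebraic arc.
\end{lem}

\begin{proof}
Otherwise some irreducible complex algebraic curve $\Gamma$ meets $\pi(\mc F)$ in uncountably many points. Then $\pi^{-1}(\Gamma)$ contains an irreducible germ of an analytic curve outside $Z_0$. Let $Y$ be its Zariski closure in $Z$. The curve $\Gamma$ lies in the projective variety $\mc P_Y$, and its preimage in $\check{\mc D}_Y$ has codimension $\dim\mc P_Y-1$.

Applying (a) on the smooth locus of $Y$ gives $\dim Y\ge\dim\mc P_Y$. The fibres of $\check{\mc D}_Y\to\mc P_Y$ lie in those of $\check{\mc D}\to\mc P$. Therefore
\[
\dim\check{\mc D}_Y-\dim Y\le\dim\check{\mc D}_Y-\dim\mc P_Y\le\dim\check{\mc D}-\dim\mc P<\dim\check{\mc D}-\dim Z.
\]
By (b) we have $Y\subset Z_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The $k$-Zariski closure of $Z_0\cap Z(\qbar)$ is a proper closed subset. Outside it there are infinitely many abelian attractors $s$, and their degrees $D$ are unbounded by Theorem \ref{thm:orbits}. All $D$ conjugates of such a point are abelian attractors, and they lift to $\mc F$.

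At each conjugate, consider the integral Hodge endomorphism
\[
x=\sqrt d\cdot\Delta e.
\]
Its Hodge norm is $\Delta|d|^{1/2}\preccurlyeq D$. By Liouville's inequality, the logarithm of the inverse distance from the conjugate to the boundary is $\ll D\,h(s)\preccurlyeq D$. The norm estimates of \cite{CKS86} then show that the entries of $x$ in the flat basis are $\preccurlyeq D$.

The line $H^{3,0}$ is the eigenspace of $x$ for the simple eigenvalue $\Delta\sqrt d$. It is therefore an $E$-rational point of $\pi(\mc F)$ of multiplicative height $\preccurlyeq D$. The real and imaginary parts of its affine coordinates have degree at most two.

We have found $\gg D$ such points. By (c) and Lemma \ref{lem:noarc}, there are only $O_\epsilon(D^\epsilon)$. This contradiction excludes the case of Lemma \ref{lem:simple}, and Lemma \ref{lem:hermitian} finishes the proof.
\end{proof}

\subsection{Moduli spaces}

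\begin{proof}[Proof of Corollary \ref{cor:dense}]
The first and last assertions are immediate. For quintics \cite[4.4.1]{Del80} and for the double covers \cite{SXZ15}, the monodromy is Zariski dense in the symplectic group. Thus $\mf m^{-3}\neq0$, and neither moduli space is of Shimura type.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:strong}]
Suppose that $H^{3,0}\oplus H^{0,3}$ is a rational CM plane. Section \ref{sec:attractor} constructs Hodge morphisms $u$ and $\iota$ whose images span $H^3$. Under the Hodge conjecture they are algebraic, and so the attractor is abelian.

Now let $s$ be a strong attractor. Under the two conjectures, the Betti--de Rham comparison is $\qbar$-Zariski dense in a torsor under the Mumford--Tate group. It carries the $\qbar$-rational Betti line $H^{3,0}$ to the $\qbar$-rational de Rham line $F^3$. The same then holds for every point of the torsor. So the Mumford--Tate group preserves $H^{3,0}$, and hence $H^{0,3}$. The orbit of $\gamma$ spans their sum, which is thus a rational CM plane. Strong attractors are therefore abelian, and Theorem \ref{thm:main} gives one implication.

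Conversely, let $S$ be of Shimura type. Lemma \ref{lem:moment} applies to every attractor, so every attractor is abelian, and hence strong by Theorem \ref{thm:orbits}. Finally, the map $(s,\omega)\mapsto\omega+\bar\omega$ is a local diffeomorphism, because its derivative is the real isomorphism $F^2\to H^3(X_s,\R)$. Rational classes are dense, and so attractors are dense.
\end{proof}

\begin{thebibliography}{COES20}

\bibitem[And92]{And92} Y. Andr\'e, \emph{Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compos. Math. 82 (1992).

\bibitem[And96]{And96} Y. Andr\'e, \emph{Pour une th\'eorie inconditionnelle des motifs}, Publ. Math. IH\'ES 83 (1996).

\bibitem[BKT20]{BKT20} B. Bakker, B. Klingler, J. Tsimerman, \emph{Tame topology of arithmetic quotients and algebraicity of Hodge loci}, J. Amer. Math. Soc. 33 (2020).

\bibitem[BT19]{BT19} B. Bakker, J. Tsimerman, \emph{The Ax--Schanuel conjecture for variations of Hodge structures}, Invent. Math. 217 (2019).

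\bibitem[BKU24]{BKU24} G. Baldi, B. Klingler, E. Ullmo, \emph{On the distribution of the Hodge locus}, Invent. Math. 235 (2024).

\bibitem[BU25]{BU25} G. Baldi, D. Urbanik, \emph{Effective atypical intersections and applications to orbit closures}, preprint.

\bibitem[BS25]{BS25} L. A. Betts, J. Stix, \emph{Galois sections and $p$-adic period mappings}, Ann. of Math. 201 (2025).

\bibitem[BMS18]{BMS18} B. Bhatt, M. Morrow, P. Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 128 (2018).

\bibitem[COES20]{COES20} P. Candelas, X. de la Ossa, M. Elmi, D. van Straten, \emph{A one parameter family of Calabi--Yau manifolds with attractor points of rank two}, JHEP 10 (2020), 202.

\bibitem[CKS86]{CKS86} E. Cattani, A. Kaplan, W. Schmid, \emph{Degeneration of Hodge structures}, Ann. of Math. 123 (1986).

\bibitem[CK19]{CK19} K. \v{C}esnavi\v{c}ius, T. Koshikawa, \emph{The $A_{\inf}$-cohomology in the semistable case}, Compos. Math. 155 (2019).

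\bibitem[DaO21]{DaO21} C. Daw, M. Orr, \emph{Unlikely intersections with $E\times\mathrm{CM}$ curves in $\mc A_2$}, Ann. Sc. Norm. Super. Pisa 22 (2021).

\bibitem[dJ96]{dJ96} A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996).

\bibitem[Del80]{Del80} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980).

\bibitem[DiO26]{DiO26} G. A. Dill, N. Ottolini, \emph{On the Zilber--Pink conjecture for complex semiabelian varieties}, arXiv:2612.22379.

\bibitem[Dum26]{Dum26} N. Dummigan, \emph{Modularity of a certain ``rank-2 attractor'' Calabi--Yau threefold}, arXiv:2602.20188.

\bibitem[EV07]{EV07} J. Ellenberg, A. Venkatesh, \emph{Reflection principles and bounds for class group torsion}, Int. Math. Res. Not. (2007).

\bibitem[Fal83]{Fal83} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983).

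\bibitem[GR14]{GR14} \'E. Gaudron, G. R\'emond, \emph{Polarisations et isog\'enies}, Duke Math. J. 163 (2014).

\bibitem[IKN05]{IKN05} L. Illusie, K. Kato, C. Nakayama, \emph{Quasi-unipotent logarithmic Riemann--Hilbert correspondences}, J. Math. Sci. Univ. Tokyo 12 (2005).

\bibitem[KaF22]{KaF22} F. Kato, \emph{Integral morphisms and log blow-ups}, Israel J. Math. 247 (2022).

\bibitem[Kat94]{Kat94} K. Kato, \emph{Toric singularities}, Amer. J. Math. 116 (1994).

\bibitem[Kat14]{Kat14} K. Kato, \emph{Heights of motives}, Proc. Japan Acad. Ser. A 90 (2014).

\bibitem[Kol85]{Kol85} J. Koll\'ar, \emph{Subadditivity of the Kodaira dimension: fibers of general type}, in Algebraic Geometry, Sendai 1985.

\bibitem[Kos15]{Kos15} T. Koshikawa, \emph{On heights of motives with semistable reduction}, arXiv:1505.01873.

\bibitem[Lam20]{Lam20} Y. H. J. Lam, \emph{The Attractor Conjecture for Calabi--Yau variations of Hodge structures}, arXiv:2010.02063.

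\bibitem[LT20]{LT20} Y. H. J. Lam, A. Tripathy, \emph{Attractors are not algebraic}, arXiv:2009.12650.

\bibitem[MW94]{MW94} D. Masser, G. W\"ustholz, \emph{Endomorphism estimates for abelian varieties}, Math. Z. 215 (1994).

\bibitem[MW95]{MW95} D. Masser, G. W\"ustholz, \emph{Factorization estimates for abelian varieties}, Publ. Math. IH\'ES 81 (1995).

\bibitem[Mil99]{Mil99} J. S. Milne, \emph{Descent for Shimura varieties}, Michigan Math. J. 46 (1999).

\bibitem[Moo98]{Moo98} G. Moore, \emph{Arithmetic and attractors}, arXiv:hep-th/9807087.

\bibitem[Ope26a]{Ope26a} OpenAI, \emph{Effective Zilber--Pink for mixed Shimura varieties}, preprint, December 11, 2026.

\bibitem[Ope26b]{Ope26b} OpenAI, \emph{The $E\times\mathrm{CM}$ component of Zilber--Pink for curves in $\mc A_2$}, preprint, September 24, 2026.

\bibitem[Orr15]{Orr15} M. Orr, \emph{Families of abelian varieties with many isogenous fibres}, J. Reine Angew. Math. 705 (2015).

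\bibitem[Pil09]{Pil09} J. Pila, \emph{On the algebraic points of a definable set}, Selecta Math. 15 (2009).

\bibitem[PST21]{PST21} J. Pila, A. N. Shankar, J. Tsimerman, \emph{Canonical heights on Shimura varieties and the Andr\'e--Oort conjecture}, with an appendix by H. Esnault and M. Groechenig, arXiv:2109.08788.

\bibitem[Sai04]{Sai04} T. Saito, \emph{Log smooth extension of a family of curves and semi-stable reduction}, J. Algebraic Geom. 13 (2004).

\bibitem[ST68]{ST68} J.-P. Serre, J. Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. 88 (1968).

\bibitem[SXZ15]{SXZ15} M. Sheng, J. Xu, K. Zuo, \emph{The monodromy groups of Dolgachev's CY moduli spaces are Zariski dense}, Adv. Math. 272 (2015).

\bibitem[Tem17]{Tem17} M. Temkin, \emph{Tame distillation and desingularization by $p$-alterations}, Ann. of Math. 186 (2017).

\bibitem[Tsi18]{Tsi18} J. Tsimerman, \emph{The Andr\'e--Oort conjecture for $\mc A_g$}, Ann. of Math. 187 (2018).

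\bibitem[Tsu19]{Tsu19} T. Tsuji, \emph{Saturated morphisms of logarithmic schemes}, Tunis. J. Math. 1 (2019).

\end{thebibliography}

\end{document}
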